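\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\git}{/\!\!/}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{Local volumes of Hamiltonian reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

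\begin{abstract}
We study the normalized volume on the Hamiltonian reduction of a symplectic representation of a complex reductive group. With no assumption on the group or the representation, we show that the normalization of the closure of every symplectic leaf of positive dimension is a K-polystable symplectic singularity, and that its normalized volume is minimized by the valuation of the standard dilation. This proves a conjecture of Xu and Zhuang for linear reductions, and determines the local volume at every point of a normalized reduction of a smooth affine symplectic variety. We also give a necessary and sufficient condition for the grading of an arbitrary conical symplectic singularity to be the minimizer, and apply it to reductions of products of nilpotent orbit closures.
\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the valuation which minimizes the normalized volume on a Hamiltonian reduction. The invariant in question was introduced by C.~Li \cite{Li}.

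\begin{defn}
Let $x\in X$ be a klt singularity of dimension $n$, and let $v$ be a real valuation centered at $x$, with log discrepancy $A(v)<\infty$. Put
\[
\vol(v)=\lim_{\lambda\to\infty}\frac{\dim \mathcal O_{X,x}/\{f: v(f)\geq\lambda\}}{\lambda^n/n!},\qquad \nvol(v)=A(v)^n\vol(v).
\]
The infimum of $\nvol(v)$ is the {\em local volume} $\nvol(x,X)$. A valuation which attains it is a {\em minimizer}.
\end{defn}

A minimizer exists \cite{Blum} and is unique up to scaling \cite{XZ21}. It is usually hard to find. If $X$ is a cone, its grading gives the minimizer exactly when the base of the cone is a K-semistable log Fano pair \cite{LX20}.

For symplectic singularities in the sense of Beauville \cite{Bea}, the minimizer has a special role. By work of Namikawa--Odaka \cite{NO}, Xu--Zhuang \cite{XZ26} and Odaka \cite{Od}, it gives every such singularity a canonical conical structure. Most examples already come with a grading, and one wants to know whether it is the canonical one. This is not automatic. The surface $xy=z^4$ has gradings with degrees $(4,4,2)$ and $(2,6,2)$. Both give the symplectic form weight $2$, and only the first gives the minimizer.

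Xu and Zhuang determine the minimizer for certain explicit families \cite[Theorems 1.4, 1.5]{XZ26}. They present the first of these results as a special case of a conjecture on symplectic singularities arising from Hamiltonian reduction (Problem 27 of their problem list; see the discussion following \cite[Theorem 1.4]{XZ26}). We formulate the problem as follows. Let $G$ be a complex reductive group, let $V$ be a symplectic representation with quadratic moment map $\mu$, and let
\[
V\red G=(\mu^{-1}(0)\git G)_{\mathrm{red}}.
\]
Scalar multiplication on $V$ makes this a cone. Is the resulting valuation the minimizer? We show that it always is.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $Z$ be the closure of a symplectic leaf of $V\red G$, for instance an irreducible component, and assume that $n=\dim Z>0$. Let $X$ be the normalization of $Z$, with vertex $o$.
\begin{enumerate}
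\item $X$ has symplectic singularities.
\item $X$ is K-polystable for the standard dilation, and the valuation of this dilation is the minimizer at $o$.
\item $\displaystyle \nvol(o,X)=n^n\lim_{t\to1^-}(1-t)^n\sum_{d\geq 0}\dim \C[Z]_d\,t^d$.
\end{enumerate}
\end{theorem}

The group may be disconnected, the moment map need not be flat, and the general stabilizer may have positive dimension. Part (1) is needed for the other statements to make sense. It was known for finite groups \cite{Bea}, for quiver varieties \cite{BS}, and for tori and sufficiently large representations \cite{HSS}.

Linear reductions are the local models of all reductions of smooth symplectic varieties. Thus Theorem \ref{thm:A} computes local volumes on those as well (Corollary \ref{cor:local}). For example, the $\mathrm{SL}_2$ character variety of a closed surface of genus $g\geq2$ has dimension $n=6g-6$, and its local volume at the trivial representation is
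\[
n^n\cdot\frac{16g-17}{4^{2g-1}(4g-5)(2g-1)}\binom{4g-4}{2g-2}.
\]

Our second result concerns an arbitrary conical symplectic singularity $X=\Spec R$. If the symplectic form has weight $\ell$, then $R_\ell$ is a Lie algebra, which acts on each $R_d$ by $\ad h=\{h,-\}$.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:B}
Let $n=\dim X$. The grading of $R$ gives the minimizer if and only if
\[
\lim_{t\to0^+}t^{n+1}\sum_{d\geq0}e^{-td}\tr(\ad h\mid R_d)=0\qquad\text{for all } h\in R_\ell .
\]
In particular, it does so whenever $R_\ell$ is zero or semisimple.
\end{theorem}

This lets us treat some reductions of singular varieties, namely of products of nilpotent orbit closures of any Lie type (Corollary \ref{cor:orbits}). There we have to assume that the reduction has symplectic singularities. We do not treat reductions of an arbitrary singular symplectic variety.

\begin{remark}
The proof of Theorem \ref{thm:A} uses the hyperk\"ahler quotient metric \cite{HKLR}. When the link of the cone is a manifold, this metric comes from the 3-Sasakian reduction of Boyer--Galicki--Mann \cite{BGM}, and its relation to volume minimization goes back to Martelli--Sparks--Yau \cite{MSY}. In general the metric exists only on the strata described by Dancer--Swann \cite{DS} and Mayrand \cite{May}. Our point is that no information on its behavior near the smaller strata is required, beyond the continuity of its potential. The idea of deducing log terminality from the boundedness of a K\"ahler--Einstein potential is taken from \cite{BBEGZ}. Theorem \ref{thm:A} does not depend on \cite{NO,XZ26,Od}, whereas Theorem \ref{thm:B} does.
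\end{remark}

\subsubsection*{Organization}
In Section \ref{sec:radii} we isolate the structure that we need, under the name of a Calabi--Yau radius, and derive its consequences. In Section \ref{sec:reduction} we construct one on each leaf closure of a reduction. Section \ref{sec:examples} contains computations of local volumes, and Section \ref{sec:criterion} proves Theorem \ref{thm:B}. Appendix \ref{sec:appendix} spells out the passage from a cone to its base.

\subsubsection*{Conventions}
We work over $\C$ and write $dd^c=i\partial\bar\partial$. A normal variety has symplectic singularities if its smooth locus carries a symplectic form which extends to a regular form on a resolution. For an $n$-form $\Omega$ we write $|\Omega|^2=i^{n^2}\Omega\wedge\overline\Omega$. The letter $c$ denotes a positive constant which may change from line to line.

\section{Calabi--Yau radii}\label{sec:radii}

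The arguments of this section do not involve a symplectic form or a group quotient, so we give them for general cones.

\subsection{Cones}
A {\em cone} is a normal affine variety $X=\Spec R$ with a grading $R=\bigoplus_{d\geq0}R_d$ such that $R_0=\C$. We denote its vertex by $o$ and its dimension by $n$, and we assume that $n\geq2$. The grading defines a $\C^*$-action, and a valuation $\wt$ which sends a function to the least degree of a nonzero homogeneous component.

If $X$ is klt, then $\wt$ is a multiple of the order of vanishing along the Koll\'ar component $B=\Proj R$. The different $\Delta$ on $B$ is the branch divisor of $X\setminus\{o\}\to B$, and $(B,\Delta)$ is a klt log Fano pair. We call the cone {\em K-polystable} if $(B,\Delta)$ is. This agrees with the notion for Fano cones \cite{LWX}. We will use the following known results.

\begin{theorem}\label{thm:known}
Let $X$ be a klt cone.
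\begin{enumerate}
\item {\rm(Berman \cite{Ber})} If $(B,\Delta)$ has a K\"ahler--Einstein metric with bounded potentials, then it is K-polystable.
\item {\rm(Li--Xu \cite{LX20})} If $(B,\Delta)$ is K-semistable, then $\wt$ is the minimizer.
\item {\rm(\cite{CS,LX18})} Let a torus containing $\C^*$ act on $X$, and suppose that an eigenform $\Omega$ generates the canonical sheaf. Let $\xi$ be a real cocharacter which is positive on the weights of the maximal ideal of $o$, and let $\wt_\xi$ be the associated valuation. Then $A(\wt_\xi)$ is the $\xi$-weight of $\Omega$.
\end{enumerate}
\end{theorem}

Summation by parts in the definition of the volume gives
\begin{equation}\label{eq:abel}
\vol(v)=\lim_{t\to0^+}t^n\sum_\lambda e^{-t\lambda}\dim \gr_v^\lambda R .
\end{equation}

\subsection{Radii and their consequences}

\begin{defn}\label{def:radius}
A {\em Calabi--Yau radius} on a cone $X$ is a continuous function $r:X\to[0,\infty)$ with the following properties.
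\begin{enumerate}
\item $r$ is positive away from $o$, and $r(t\cdot x)=|t|\,r(x)$ for $t\in\C^*$.
\item There is a smooth $\C^*$-invariant Zariski open set $U\subset X\setminus\{o\}$, with complement of codimension at least $2$, on which $r$ is smooth and $dd^cr^2$ is a K\"ahler form.
\item There is a nowhere vanishing homogeneous algebraic $n$-form $\Omega$ on $U$ such that $(dd^cr^2)^n=c\,|\Omega|^2$ on $U$.
\end{enumerate}
\end{defn}

Note that $X$ is not assumed to be klt. This turns out to be automatic.

\begin{lemma}\label{lem:canonical}
A cone with a Calabi--Yau radius has canonical Gorenstein singularities, and $A(\wt)=n$.
\end{lemma}

\begin{proof}
Since $X\setminus U$ has codimension at least $2$, the form $\Omega$ generates the canonical sheaf. Let $p:\widetilde X\to X$ be a resolution which is an isomorphism over $U$. The function $u=r^2\circ p$ is continuous, and it is plurisubharmonic outside a proper analytic subset. It is therefore plurisubharmonic on $\widetilde X$. By the Chern--Levine--Nirenberg inequality, the Bedford--Taylor measure $(dd^cu)^n$ is locally finite \cite{BT}. It equals $c\,|p^*\Omega|^2$ over $U$, so the rational form $p^*\Omega$ is locally square integrable on $\widetilde X$. Hence it has no poles, and $X$ is canonical. Canonical singularities are Cohen--Macaulay, so $X$ is Gorenstein.

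The action of $t\in\C^*$ multiplies $(dd^cr^2)^n$ by $|t|^{2n}$. Thus $\Omega$ has weight $n$, and $A(\wt)=n$ by Theorem \ref{thm:known}(3).
\end{proof}

\begin{proposition}\label{prop:radius}
A cone with a Calabi--Yau radius is K-polystable. The valuation $\wt$ is its minimizer, and
\[
\nvol(o,X)=n^n\lim_{t\to1^-}(1-t)^n\sum_d\dim R_d\,t^d .
\]
\end{proposition}

\begin{proof}
The cone is klt by Lemma \ref{lem:canonical}. By Proposition \ref{prop:KE} in the appendix, $(B,\Delta)$ has a K\"ahler--Einstein metric with continuous potentials. Now apply Theorem \ref{thm:known}(1) and (2). The formula follows from $A(\wt)=n$ and \eqref{eq:abel}.
\end{proof}

\section{Hamiltonian reductions}\label{sec:reduction}

\subsection{Basic definitions}
Let $G$ be a complex reductive group with maximal compact subgroup $K$, and let $(V,\sigma)$ be a symplectic representation of $G$. The image of $K$ lies in a maximal compact subgroup of $\mathrm{Sp}(V,\sigma)$. Hence $V$ has a flat $K$-invariant hyperk\"ahler structure, with complex structures $I_1,I_2,I_3$ and K\"ahler forms $\omega_1,\omega_2,\omega_3$, such that $I_1$ is the given complex structure and $\sigma=\omega_2+i\omega_3$. The three moment maps are
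\[
\mu_a:V\longrightarrow\mathfrak k^*,\qquad \mu_a(v)(\zeta)=\tfrac12\omega_a(\zeta v,v),
\]
and the complex moment map is $\mu=\mu_2+i\mu_3$. Put $Y=V\red G$, a reduced closed subscheme of $V\git G$.

We recall two facts from invariant theory. First, by Kempf--Ness theory (see \cite{Sch}), the map
\begin{equation}\label{eq:KN}
\mu_1^{-1}(0)/K\longrightarrow V\git G
\end{equation}
is a homeomorphism. If $\mu_1(v)=0$, then $Gv$ is closed and $G_v$ is the complexification of $K_v$. Second, by Luna \cite{Lu}, the closed orbits with a given conjugacy class of stabilizers form a smooth locally closed subvariety of $V\git G$, and there are finitely many such strata. Closed subgroups of $K$ whose complexifications are conjugate in $G$ are conjugate in $K$. So \eqref{eq:KN} identifies the Luna strata with the $K$-orbit type pieces.

The norm of $V$ descends through \eqref{eq:KN} to a continuous function
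\[
r:V\git G\longrightarrow[0,\infty).
\]
It vanishes only at the vertex, and it satisfies $r(t\cdot y)=|t|\,r(y)$.

\subsection{The leaves}
The following stratification is due to Dancer--Swann and Mayrand \cite{DS,May}. We recall its construction because we also need the potential.

\begin{proposition}\label{prop:leaves}
The variety $Y$ is a finite disjoint union of smooth, connected, locally closed, $\C^*$-invariant subvarieties $S$. Each $S$ carries a hyperk\"ahler structure $(\omega^S_1,\omega^S_2,\omega_3^S)$ whose first complex structure is the given one, and which has the following properties.
\begin{enumerate}
\item Restriction from $\C[V]^G$ to $S$ takes the Poisson bracket of $\sigma$ to that of $\sigma_S=\omega_2^S+i\omega_3^S$.
\item The function $r^2$ is smooth on $S$, and $dd^cr^2=2\omega_1^S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H\subset K$ be a closed subgroup. The fixed space $V^H$ is a quaternionic subspace, and $V_H=\{v:K_v=H\}$ is open in it. The group $L=N_K(H)/H$ acts freely on $V_H$. For $v\in V^H$, the functional $\mu_a(v)$ is $H$-invariant and vanishes on $\mathfrak h$. Since $(\mathfrak k/\mathfrak h)^H=\mathfrak l$, it is zero if and only if it vanishes on $\mathfrak l$. Therefore
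\[
Q_H=\bigl(V_H\cap\mu_1^{-1}(0)\bigr)/L,\qquad M_H=\bigl(V_H\cap\mu_1^{-1}(0)\cap\mu^{-1}(0)\bigr)/L
\]
are the K\"ahler and hyperk\"ahler quotients of $V_H$ by a free action. By \cite{HKLR}, $Q_H$ is a K\"ahler manifold, and $M_H$ is a hyperk\"ahler manifold and a complex submanifold of $Q_H$.

Invariant polynomials descend to holomorphic functions on $Q_H$. They give a holomorphic bijection from $Q_H$ to a Luna stratum. The stratum is smooth, so this bijection is biholomorphic. It takes $M_H$ onto the intersection of $Y$ with the stratum. Thus $M_H$ is a smooth locally closed $\C^*$-invariant subvariety of $Y$. We let $S$ run through the connected components of these subvarieties.

The Hamiltonian vector field of $f\in\C[V]^G$ is $G$-equivariant, and hence tangent to $V^H$. So brackets of invariants may be computed in $V^H$. The holomorphic symplectic structure of $M_H$ is locally the complex symplectic reduction of that of $V^H$ \cite{HKLR}. This proves (1).

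For (2), let $q$ be the quotient map from the common zero level in $V_H$ to $M_H$. The function $r^2$ is smooth on $M_H$ because $r^2\circ q=|v|^2$. On $V$ we have $dd^c|v|^2=2\omega_1$, and $d^c|v|^2$ is a constant multiple of $\omega_1(v,-)$. This one-form vanishes on the tangent spaces to the $L$-orbits in the zero level, since $\mu_1(v)=0$. Their orthogonal complements in the tangent spaces of the zero level are $I_1$-invariant, and $dq$ maps them complex linearly onto the tangent spaces of $M_H$. It follows that $q^*(d^cr^2)$ is the restriction of $d^c|v|^2$. Applying $d$ gives $q^*(dd^cr^2)=2q^*\omega^S_1$.
\end{proof}

By (1), the ideals of $Y$ and of the closures $\overline S$ in $\C[V]^G$ are Poisson ideals, and the subvarieties $S$ are the symplectic leaves of $Y$. The form $\sigma_S$ is the inverse of an algebraic bivector of weight $-2$. It is therefore algebraic and of weight $2$.

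\begin{lemma}\label{lem:codim}
The complement of a leaf $S$ in its closure $Z$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Let $S'$ be another leaf. The ideal which cuts out $Z\cap S'$ in $S'$ is preserved by the Hamiltonian vector fields of invariant polynomials. These fields span every tangent space of $S'$, so $Z\cap S'$ is either empty or all of $S'$. Hence $Z\setminus S$ is a finite union of leaves of dimension less than $\dim S$. All leaves have even dimension.
\end{proof}

\subsection{The minimizer}

\begin{theorem}\label{thm:main}
Let $Z$ be the closure of a leaf $S$ of $V\red G$ of dimension $n>0$, and let $X$ be its normalization. Then $X$ has symplectic singularities, and it is a K-polystable cone for the standard dilation. Its minimizer is $\wt$, and
\begin{equation}\label{eq:volume}
\nvol(o,X)=n^n\lim_{t\to1^-}(1-t)^n\sum_d\dim\C[Z]_d\,t^d .
\end{equation}
\end{theorem}

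\begin{proof}
The grading of $\C[Z]$ extends to its normalization $R$ and makes $X$ a cone. We check that the pullback of $r$ to $X$ is a Calabi--Yau radius. It is continuous and satisfies Definition \ref{def:radius}(1). The leaf $S$ is smooth and open in $Z$, so it is an open subset of $X$. Put $U=S\setminus\{o\}$. By Lemma \ref{lem:codim} and the finiteness of normalization, $X\setminus U$ has codimension at least $2$. Together with Proposition \ref{prop:leaves}(2), this gives Definition \ref{def:radius}(2). On any hyperk\"ahler manifold of complex dimension $n$ there is a pointwise identity
\[
\omega_1^{n}=c\,\bigl|(\omega_2+i\omega_3)^{n/2}\bigr|^2,
\]
with $c$ depending only on $n$. So Definition \ref{def:radius}(3) holds with $\Omega=\sigma_S^{n/2}$.

The form $\sigma_S$ extends across codimension $2$ to a closed form on the smooth locus of $X$. The extension is nondegenerate, since the zero divisor of its top power misses $U$. By Lemma \ref{lem:canonical}, $X$ is canonical. On a klt variety, every regular differential form on the smooth locus extends to any resolution \cite{GKKP} (see \cite{Nam} for the case needed here). Thus $X$ has symplectic singularities.

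The other claims follow from Proposition \ref{prop:radius}. In the formula we may replace $R$ by $\C[Z]$, because $R/\C[Z]$ is a finite graded module whose support has dimension less than $n$.
\end{proof}

\section{Examples of local volumes}\label{sec:examples}

\subsection{Reductions of smooth varieties}
Let $M$ be a smooth affine symplectic variety with a Hamiltonian action of $G$ and moment map $\mu$. Let $Gx\subset\mu^{-1}(0)$ be a closed orbit. Then $N=(\mathfrak gx)^\perp/\mathfrak gx$ is a symplectic representation of the reductive group $G_x$. The symplectic slice theorem \cite{Los,May} identifies the analytic germ of $M\red G$ at the image $y$ of $x$ with the germ of $N\red G_x$ at its vertex.

\begin{corollary}\label{cor:local}
The normalization of $M\red G$ has symplectic singularities. Its points over $y$ correspond to the irreducible components $Z$ of $N\red G_x$. If $\dim Z>0$, the local volume at the corresponding point is given by \eqref{eq:volume}.
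\end{corollary}

\begin{proof}
Normalization commutes with passage to analytic germs, and the normalization of each $Z$ has one point over the vertex. The reduced Poisson structure is matched with that of the model by the slice theorem. Finally, the local volume depends only on the completed local ring, because it is the infimum of $\mathrm{lct}(\mathfrak a)^ne(\mathfrak a)$ over ideals $\mathfrak a$ of finite colength \cite{Liu}. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Complete intersections}
Suppose that the components of $\mu$ form a regular sequence in $\C[V]$, and that the scheme $\mu^{-1}(0)$ is reduced and irreducible. The Koszul complex then gives
\begin{equation}\label{eq:molien}
\sum_d\dim\C[V\red G]_d\,t^d=\int_K\frac{\det(1-t^2k\mid\mathfrak g)}{\det(1-tk\mid V)}\,dk ,
\end{equation}
where $dk$ is the Haar probability measure. These hypotheses hold for a doubled quiver whose preprojective algebra has a simple representation of the given dimension vector, once the gauge group is divided by the scalars \cite{CB}.

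\begin{example}
Let $G=\mathrm{SL}_2$ and $V=\mathfrak{sl}_2\otimes\C^{2g}$ with $g\geq2$. By Goldman--Millson \cite{GM}, $V\red G$ is the local model of the genus $g$ character variety at the trivial representation. Up to a vector space factor it comes from the quiver with $g$ loops and dimension vector $2$, so \eqref{eq:molien} applies. It is normal \cite{BS}, of dimension $n=6g-6$. By the Weyl integration formula its Hilbert series is
\[
\frac4\pi\int_0^{\pi/2}\frac{(1-t^2)\,|1-t^2e^{2i\theta}|^2}{(1-t)^{2g}\,|1-te^{2i\theta}|^{4g}}\,\sin^2\theta\,d\theta .
\]
Multiply by $(1-t)^n$ and substitute $\theta=(1-t)y/2$. For $1/2\leq t<1$ the new integrand is at most $c\,y^2(1+y^2)^{1-2g}$. Dominated convergence and \eqref{eq:volume} give
\[
\frac{\nvol(o,V\red G)}{n^n}=\frac1\pi\int_0^\infty\frac{y^2(4+y^2)}{(1+y^2)^{2g}}\,dy=\frac{16g-17}{4^{2g-1}(4g-5)(2g-1)}\binom{4g-4}{2g-2}.
\]
For $g=2$ this is $5/32$. As a check, the reduction is then the closure of the six-dimensional nilpotent orbit of $\mathfrak{sp}_4$. It has degree $10$ and its coordinates have weight $2$, which gives $10/2^6$.
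\end{example}

\section{Conical symplectic singularities}\label{sec:criterion}

In this section $X=\Spec R$ is a cone with symplectic singularities, whose symplectic form $\sigma$ is homogeneous of weight $\ell>0$. The Poisson bracket has degree $-\ell$, and $A(\wt)=\ell n/2$ by Theorem \ref{thm:known}(3).

\subsection{Stable degeneration}
We use the following theorem. The first part is due to Xu--Zhuang \cite{XZ26} and the second to Odaka \cite{Od}. Both extend results of Namikawa--Odaka \cite{NO}.

\begin{theorem}\label{thm:degen}
Let $x\in X$ be any symplectic singularity of dimension $n$, and let $v$ be its minimizer, scaled so that $A(v)=n$. Put $W=\Spec\gr_v\mathcal O_{X,x}$.
\begin{enumerate}
\item $W$ has symplectic singularities. Its symplectic form $\sigma_W$ is the initial term of $\sigma$, and has weight $2$. In terms of brackets, $v(\{f,g\})\geq v(f)+v(g)-2$, and the induced bracket on $\gr_v\mathcal O_{X,x}$ is that of $\sigma_W$.
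\item $W$ is a K-polystable Fano cone for the grading defined by $v$.
\end{enumerate}
\end{theorem}

\subsection{A trace criterion}
For $h\in R_\ell$ define
\[
\Fut(h)=\lim_{t\to0^+}t^{n+1}\sum_de^{-td}\tr(\ad h\mid R_d).
\]
The next lemma says that this is the usual Futaki invariant, in the form found in \cite{MSY,CS}.

\begin{lemma}\label{lem:fut}
The limit exists. It vanishes if $\wt$ is the minimizer.
\end{lemma}

\begin{proof}
The graded Poisson automorphisms of $R$ form a linear algebraic group, whose Lie algebra contains $\ad h$. The semisimple part of $\ad h$ lies in the Lie algebra of a torus $T$ of this group, and it has the same traces as $\ad h$. By linearity, we may replace it by a real cocharacter $\eta$ of $T$. Let $\xi$ be the cocharacter of the grading, and put
\[
F(s,t)=t^n\sum_\alpha e^{-t\langle\alpha,\xi+s\eta\rangle}\dim R_\alpha ,
\]
where $\alpha$ runs through the characters of $\C^*\times T$. Present $R$ by eigenfunctions and pass to a monomial initial ideal. This writes the sum as a finite sum of terms
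\[
e^{-t\langle\beta,\xi+s\eta\rangle}\prod_{i=1}^k\bigl(1-e^{-t\langle\alpha_i,\xi+s\eta\rangle}\bigr)^{-1},\qquad k\leq n,\quad\langle\alpha_i,\xi\rangle>0 .
\]
Hence $F$ is analytic near $(0,0)$, and the limit in question is $-\partial_sF(0,0)$. By \eqref{eq:abel}, $F(s,0)=\vol(\wt_{\xi+s\eta})$. The torus $T$ fixes $\sigma^{n/2}$, so $A(\wt_{\xi+s\eta})$ does not depend on $s$. If $\wt$ is the minimizer, it follows that $\partial_sF(0,0)=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item The cone $X$ is K-polystable.
\item The valuation $\wt$ is the minimizer.
\item $\Fut(h)=0$ for every $h\in R_\ell$.
\end{enumerate}
In particular, these conditions hold if $R_\ell=\{R_\ell,R_\ell\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}(2), (1) implies (2). If (2) holds then $W=X$, so (1) follows from Theorem \ref{thm:degen}(2). By Lemma \ref{lem:fut}, (2) implies (3).

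Assume (3). Let $v$ be the minimizer, scaled so that $A(v)=\ell n/2=A(\wt)$. By uniqueness, $v$ is $\C^*$-invariant. Thus $R'=\gr_vR$ is bigraded,
\[
R'=\bigoplus_{d,\lambda}R'_{d,\lambda},\qquad \sum_\lambda\dim R'_{d,\lambda}=\dim R_d .
\]
By Theorem \ref{thm:degen}(1), we have $v(\{f,g\})\geq v(f)+v(g)-\ell$, and the induced bracket on $R'$ is that of $\sigma_W$. This bracket has bidegree $(-\ell,-\ell)$, so $\sigma_W$ has bidegree $(\ell,\ell)$.

Let $E$ and $E'$ be the derivations of $R'$ which multiply $R'_{d,\lambda}$ by $d$ and by $\lambda$, and put $\eta=E'-E$. Then $\eta$ preserves $\sigma_W$. Hence $\iota_\eta\sigma_W$ is a closed one-form of bidegree $(\ell,\ell)$ on the smooth locus of $W$. By Cartan's formula it is the differential of $\ell^{-1}\iota_E\iota_\eta\sigma_W$. This function is regular on $W$ by normality. We conclude that $\eta=\ad h'$ for some $h'\in R'_{\ell,\ell}$.

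Lift $h'$ to an element $h\in R_\ell$ with $v(h)\geq\ell$. The operator $\ad h$ preserves $R_d$ and its filtration by $v$, and it induces $\eta$ on the graded pieces. Therefore
\[
\tr(\ad h\mid R_d)=\sum_\lambda(\lambda-d)\dim R'_{d,\lambda}.
\]
By convexity, $e^{-t\lambda}\geq e^{-td}\bigl(1-t(\lambda-d)\bigr)$. Summing over $d$ and $\lambda$ gives
\[
t^n\sum_{d,\lambda}e^{-t\lambda}\dim R'_{d,\lambda}\ \geq\ t^n\sum_de^{-td}\dim R_d-t^{n+1}\sum_de^{-td}\tr(\ad h\mid R_d).
\]
Let $t\to0^+$. By \eqref{eq:abel} and (3), we get $\vol(v)\geq\vol(\wt)$. The two log discrepancies agree, so $\wt$ is a minimizer. This proves (2).

The last statement holds because commutators have trace zero.
\end{proof}

\subsection{Reductions of nilpotent orbit closures}
Let $G_1,\dots,G_k$ be connected semisimple groups, and let $O_i\subset\mathfrak g_i^*$ be nilpotent orbits. Let a reductive group $G$ act on
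\[
M=V\times\overline{O}_1\times\dots\times\overline{O}_k
\]
through a symplectic representation $V$ and homomorphisms $G\to G_i$. Give the linear functions on $V$ degree $1$, and those on $\mathfrak g_i^*$ degree $2$. Then the bracket has degree $-2$, and the natural moment map $\mu$ has degree $2$.

\begin{corollary}\label{cor:orbits}
Suppose that $Y=(\mu^{-1}(0)\git G)_{\mathrm{red}}$ has positive dimension, and has symplectic singularities for the induced bracket. Then $Y$ is a K-polystable cone, and $\wt$ is its minimizer.
\end{corollary}

\begin{proof}
Choose $K$ and a hyperk\"ahler structure on $V$ as in Section \ref{sec:reduction}. Choose maximal compact subgroups $K_i\subset G_i$ which contain the images of $K$. Define a conjugate linear graded automorphism $\rho$ of $\C[V]\otimes\bigotimes_i\mathrm{Sym}\,\mathfrak g_i$ by $\rho(f)=\overline{f\circ I_2}$ on $\C[V]$, and by conjugation with respect to $\mathfrak k_i$ on $\mathfrak g_i$. It commutes with $K$. It preserves brackets, since $I_2^*\sigma=\overline\sigma$. A compact conjugation preserves every nilpotent orbit, because it sends $e$ to $-f$ for a suitable $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e$ in the orbit. So $\rho$ acts on $\C[M]$. It fixes the components of $\mu$ along $\mathfrak k$, and therefore acts on $\C[Y]$.

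On $\C[M]_2$ the map $\rho$ is an involution. Its fixed elements are the Hamiltonians of the action of a compact group, namely the product of the $K_i$ with the compact symplectic group of $V$. For such an element $h$, all eigenvalues of $\ad h$ on $\C[M]$ are imaginary. Now $\C[Y]_2$ is the image of $\C[M]_2^G$, so it is spanned by images of $G$-invariant fixed elements $h$. For each of these, $\ad h$ commutes with the conjugate linear bijection $\rho$ of $\C[Y]_d$. Its trace on $\C[Y]_d$ is thus both real and imaginary, and hence zero. Apply Theorem \ref{thm:criterion}.
\end{proof}

\appendix
\section{An auxiliary result}\label{sec:appendix}

The correspondence between Ricci-flat K\"ahler cones and K\"ahler--Einstein bases is classical. We verify it here with the regularity available in Definition \ref{def:radius}.

\begin{proposition}\label{prop:KE}
Let $X$ be a cone with a Calabi--Yau radius. Then $(B,\Delta)$ has a K\"ahler--Einstein metric with continuous potentials.
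\end{proposition}

\begin{proof}
Divide the degrees of $R$ by their greatest common divisor. For the new grading, $r$ is homogeneous of some degree $\delta>0$, and $\Omega$ has weight $a=n\delta$. Choose a homogeneous rational function $w$ of degree $1$. By Demazure's description of normal graded rings \cite{Dem},
\[
R=\bigoplus_{d\geq0}H^0(B,\lfloor dD\rfloor)\,w^d
\]
for an ample $\mathbb Q$-Cartier $\mathbb Q$-divisor $D=\sum(p_i/q_i)D_i$, with the fractions in lowest terms. In this notation $\Delta=\sum(1-1/q_i)D_i$. Write
\[
\Omega=w^a\,\frac{dw}{w}\wedge\theta ,
\]
where $\theta$ is a rational form of top degree on $B$. Let $D_i$ be any prime divisor of $B$, allowing $p_i/q_i=0/1$. Along the divisor of $X$ over $D_i$, the function $w$ has order $p_i$, and a local equation of $D_i$ has order $q_i$. Thus $\Omega$ has order $ap_i+q_i(\mathrm{ord}_{D_i}\theta+1)-1$ there. This order is zero, so
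\[
\mathrm{div}(\theta)+\Delta=-aD .
\]

Choose $N$ such that $ND$ is Cartier. If $f$ is a local generator of $\mathcal O_B(ND)$, then $fw^N$ is a unit on the corresponding open subset of $X\setminus\{o\}$. The functions
\[
\varphi_f=\frac1\delta\log r^2-\frac1N\log|fw^N|^2
\]
are continuous and $\C^*$-invariant. They are the local weights of a continuous metric on $D$, and so the $a\varphi_f$ define a continuous metric on $-(K_B+\Delta)$.

Let $B^\circ$ be a smooth dense Zariski open subset of $B$ which misses the support of $D$, and whose preimage lies in $U$. The function $w$ identifies this preimage with $\C^*\times B^\circ$. On it, $r^2=e^\psi$ with $\psi=\delta(\log|w|^2+\varphi)$ and $\varphi=\varphi_1$. Therefore
\[
dd^cr^2=e^\psi\bigl(\delta\,dd^c\varphi+i\,\partial\psi\wedge\bar\partial\psi\bigr).
\]
Restricting to the kernel of $\partial\psi$ shows that $dd^c\varphi>0$ on $B^\circ$. Taking the top power gives
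\[
(dd^cr^2)^n=c\,|w|^{2a}e^{a\varphi}\,\Bigl|\frac{dw}w\Bigr|^2\wedge(dd^c\varphi)^{n-1}.
\]
So Definition \ref{def:radius}(3) becomes
\begin{equation}\label{eq:KE}
(dd^c(a\varphi))^{n-1}=c\,e^{-a\varphi}|\theta|^2\qquad\text{on }B^\circ .
\end{equation}

Each $\varphi_f$ is continuous, and plurisubharmonic outside a proper analytic subset of the normal variety $B$. It is therefore plurisubharmonic. The Monge--Amp\`ere measure of a bounded plurisubharmonic function gives no mass to proper analytic subsets \cite{BT}. The right side of \eqref{eq:KE} is the adapted measure of our metric on $-(K_B+\Delta)$, which also gives them no mass. Hence \eqref{eq:KE} holds as an equality of measures on $B$. This is the K\"ahler--Einstein equation for the pair $(B,\Delta)$ in the sense of \cite{BBEGZ,Ber}.
\end{proof}

\end{document}
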